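\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\la}{\lambda}
\newcommand{\wt}{{\rm wt}}
\newcommand{\rel}{\mathrel{\triangleright}}

\begin{document}
\title{Crystal strings and non-symmetric Cauchy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi and Kwon which describes the
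image of the lower triangular matrices under the RSK correspondence, and which
implies Lascoux's non-symmetric Cauchy identity. We read off from the signature
rule that the fibers of this image satisfy the recursion defining Demazure
crystals. The proof needs neither the path model nor keys, and it also applies
to continuous crystals.
\end{abstract}

\maketitle

\section{Introduction}
The polynomial functions on $n\times n$ matrices form a multiplicity-free
$GL_n\times GL_n$-module, whose decomposition gives the Cauchy identity. The
crystal version of this decomposition is the RSK correspondence
\begin{equation*}
\kappa : \M \longrightarrow \bigsqcup_{\la\in\cP_n}B(\la)\times B(\la).
\end{equation*}
Here $\M$ is the set of $n\times n$ matrices over $\Z_+$, $\cP_n$ is the set of
partitions with at most $n$ parts, and $B(\la)$ is the $\gl_n$-crystal of
highest weight $\la$.

Lascoux \cite{La} found that the part of the Cauchy kernel lying over a
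staircase expands in Demazure characters $K_\mu$ and Demazure atoms
$\widehat K_\mu$:
\begin{equation}\label{eq:Lascoux}
\frac{1}{\prod_{i+j\leq n+1}(1-x_iy_j)}
=\sum_{\mu\in\Z_+^n}K_{w_0\mu}(x)\widehat{K}_{\mu}(y).
\end{equation}
Choi and Kwon \cite[Theorem 3.3]{CK} derived \eqref{eq:Lascoux} from the
following description of the image of the set $\M^{low}$ of lower triangular
matrices (see Section \ref{sec:Demazure} for the notation):
\begin{equation}\label{eq:main}
\kappa(\M^{low})=\bigsqcup_{\la\in\cP_n}\bigsqcup_{w\in W/W_\la}
B^w(\la)\times\widehat{B}_w(\la).
\end{equation}

In this paper, we give a short and elementary proof of \eqref{eq:main}.

The idea is to fix one component of $\kappa(M)$ and let the other vary. For
$b\in B(\la)$, let $D(b)$ be the set of $b'$ such that $\kappa^{-1}(b,b')$ is
lower triangular. A comparison of two adjacent diagonal entries (Lemma
\ref{lem:local}) shows that $D(b)$ does not change as $b$ moves down an
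$i$-string, except that it is replaced by its closure under $\tf_i$ when $b$
reaches the bottom (Lemma \ref{lem:recursion}). This is the recursion which
defines Demazure crystals. So every $D(b)$ is a Demazure crystal. In the same
way, every fiber in the other direction is an opposite Demazure crystal, and
\eqref{eq:main} follows by comparing the two (Theorem \ref{thm:main}).

Besides the bicrystal structure of $\kappa$, we use only two basic properties
of $B(\la)$ and the subword property of the Bruhat order. About Demazure
crystals we assume nothing but their recursive definition. Their string property
and their decomposition into atoms come out of the proof (Remark
\ref{rem:string}). The argument also gives the continuous analogue
\cite[Theorem 4.6]{CK} of \eqref{eq:main} (Theorem \ref{thm:main-2}).

Let us compare this with earlier work. The use of the two crystal structures on
$\M$ for this problem is due to Lascoux \cite{La}. The closest proof is that of
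\cite{CK}, and our Lemma \ref{lem:local} adapts the computation with diagonal
entries in the proof of \cite[Lemma 3.2(1)]{CK}. That paper introduces a third
crystal structure on $\M$ and decomposes $\M^{low}$ into copies of $B(2\la)$. It
then needs the Littelmann path model \cite{Li}, its identification with $B(\la)$
\cite{J,Kas96}, and the description of Demazure crystals by the directions of
paths. None of these steps occurs in our proof of \eqref{eq:main}. Lemma
\ref{lem:recursion} is a set-theoretic counterpart of the adjointness of divided
differences in the work of Fu and Lascoux \cite{FL}, who prove \eqref{eq:Lascoux}
algebraically. Demazure operators on the bicrystal $\M$ also appear in
\cite{AGL}, where they serve to pass from the staircase to larger shapes. The
bijective proofs of Azenhas and Emami \cite{AE}, Lapointe and Pena \cite{LP}, and
Pena \cite{Pe} follow right keys through an insertion algorithm, by means of
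skyline fillings in \cite{AE} and of a new description of right keys in
\cite{LP,Pe}. Representation theoretic proofs of \eqref{eq:Lascoux} are given in
\cite{FKM,KM}. Several of these papers treat more general shapes, which we do not
consider.

\section{Demazure crystals}\label{sec:Demazure}
\subsection{Crystals}
We refer to \cite{HK} for crystals, and keep the conventions of \cite{CK}. Fix
$n\geq 2$ and put $I=\{1,\ldots,n-1\}$. Let $\epsilon_1,\ldots,\epsilon_n$ be the
standard basis of $\Z^n$, and $\alpha_i=\epsilon_i-\epsilon_{i+1}$. Let $W$ be the
symmetric group, with simple reflections $s_i$ $(i\in I)$, identity $e$, and
longest element $w_0$.

Let $\la\in\cP_n$, and let $W_\la$ be its stabilizer in $W$. The crystal $B(\la)$
comes with the maps $\wt$, $\varepsilon_i$, $\varphi_i$ and the operators $\te_i$,
$\tf_i$, which add $\alpha_i$, $-\alpha_i$ to the weight or give ${\bf 0}$. For
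each $i$, it is a disjoint union of $i$-strings, along which $\te_i$ moves up and
$\tf_i$ moves down. The distances from $b$ to the top and the bottom of its
$i$-string are $\varepsilon_i(b)$ and $\varphi_i(b)$. For $\mu\in W\la$, let
$v_\mu$ be the unique element of weight $\mu$. We need two standard properties.
\begin{itemize}
\item[(B1)] Every element of $B(\la)$ is obtained from $v_\la$ by finitely many
operators $\tf_i$, and from $v_{w_0\la}$ by finitely many operators $\te_i$.
\item[(B2)] If $\mu\in W\la$ and $\mu_i\geq\mu_{i+1}$, then $v_\mu$ and
$v_{s_i\mu}$ are the top and the bottom of one $i$-string.
\end{itemize}

Words in the letters $1,\ldots,n$ form a crystal by the signature rule \cite{KN}.
The $i$-signature of a word is obtained by writing $+$ for $i$ and $-$ for $i+1$,
and omitting the other letters. Cancel adjacent pairs $+-$ as long as possible.
The surviving signs form the sequence $-^{\varepsilon_i}+^{\varphi_i}$. The
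operator $\te_i$ changes the last surviving $-$ into $+$, and $\tf_i$ changes the
first surviving $+$ into $-$. Each connected component is isomorphic to some
$B(\la)$, and $b_{\bf a}\in B(\la)$ denotes the element corresponding to a word
${\bf a}$.

\subsection{Demazure crystals and atoms}
The Bruhat order of $W$ induces a partial order on $W\la$, in which the weights
below (resp.\ above) $w\la$ are the $u\la$ with $u\leq w$ (resp.\ $u\geq w$); see
\cite[Chapter 2]{BB}. We have $\mu\leq s_i\mu$ when $\mu_i\geq\mu_{i+1}$, and the
latter holds for $\mu=w\la$ when $s_iw>w$. For $s_iw>w$ and $\mu\in W\la$, the
subword property gives
\begin{equation}\label{eq:subword}
\begin{split}
\mu\leq s_iw\la \ &\Longleftrightarrow\ \mu\leq w\la \ \text{ or }\ s_i\mu\leq w\la,\\
\mu\geq w\la \ &\Longleftrightarrow\ \mu\geq s_iw\la \ \text{ or }\ s_i\mu\geq s_iw\la.
\end{split}
\end{equation}

For $X\subset B(\la)$, put
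$F_iX=\bigcup_{m\geq0}\tf_i^mX\setminus\{{\bf 0}\}$ and
$E_iX=\bigcup_{m\geq0}\te_i^mX\setminus\{{\bf 0}\}$. The Demazure crystals
$B_w(\la)$ and the opposite Demazure crystals $B^w(\la)$ \cite{Kas93} are defined by
\begin{equation}\label{eq:Demazure}
\begin{aligned}
B_e(\la)&=\{v_\la\}, & B_{s_iw}(\la)&=F_iB_w(\la) && (s_iw>w),\\
B^{w_0}(\la)&=\{v_{w_0\la}\}, & B^{s_iw}(\la)&=E_iB^w(\la) && (s_iw<w).
\end{aligned}
\end{equation}
They depend only on $w\la$, as we shall see again in Proposition
\ref{prop:fibers}(1). Since $F_iF_iX=F_iX$, the set $F_iB_w(\la)$ is either
$B_{s_iw}(\la)$ or $B_w(\la)$. So each $F_i$ sends Demazure crystals to Demazure
crystals, and likewise each $E_i$ sends opposite Demazure crystals to opposite
Demazure crystals. The atoms are
\begin{equation*}
\widehat{B}_w(\la)=B_w(\la)\setminus\bigcup_{u\la<w\la}B_u(\la),\qquad
\widehat{B}^w(\la)=B^w(\la)\setminus\bigcup_{u\la>w\la}B^u(\la).
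\end{equation*}

\section{Non-symmetric Cauchy identity}\label{sec:Cauchy}
\subsection{Bicrystals}
For $M=(m_{ij})\in\M$, let ${\bf a}(M)$ be the word obtained by reading the columns
of $M$ from left to right, each from bottom to top, and writing the letter $i$
exactly $m_{ij}$ times for the entry $(i,j)$. The crystal structure on words
induces one on $\M$. When $\tf_i$ or $\te_i$ changes a letter coming from column
$j$, it moves one unit from $(i,j)$ to $(i+1,j)$, or from $(i+1,j)$ to $(i,j)$,
respectively. Transposition gives a second crystal structure, which we mark with
$\sharp$. It is computed from ${\bf a}(M^t)$, and its operators move one unit
between the columns $i$ and $i+1$. The weights are
$\wt(M)=\sum m_{ij}\epsilon_i$ and $\wt^\sharp(M)=\sum m_{ij}\epsilon_j$.

The following is the well-known crystal form of the RSK correspondence.

\begin{prop}[\cite{DK,La,vL}]\label{prop:RSK}
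The map $\kappa(M)=(b_{{\bf a}(M)},b_{{\bf a}(M^t)})$ is a bijection from $\M$ to
$\bigsqcup_{\la\in\cP_n}B(\la)\times B(\la)$. It identifies the first crystal
structure on $\M$ with that of the first factor, and the second with that of the
second factor.
\end{prop}

\subsection{Lower triangular matrices}
Let $\M^{low}$ be the set of $M\in\M$ with $m_{ij}=0$ for $i<j$. Fix $\la\in\cP_n$.
For $b,b'\in B(\la)$, we write $b\rel b'$ if $\kappa^{-1}(b,b')\in\M^{low}$, and put
\begin{equation*}
D(b)=\{\,b'\,|\,b\rel b'\,\},\qquad U(b')=\{\,b\,|\,b\rel b'\,\}.
\end{equation*}

\begin{lem}\label{lem:local}
Let $b\rel b'$ and $i\in I$. Each of the following relations holds, provided that
neither side of it is ${\bf 0}$:
\begin{itemize}
\item[(1)] $\tf_ib\rel b'$ and $b\rel\te_ib'$,
\item[(2)] $\te_ib\rel b'$, if $\varphi_i(b)>0$ or $\varepsilon_i(b')=0$,
\item[(3)] $b\rel\tf_ib'$, if $\varepsilon_i(b')>0$ or $\varphi_i(b)=0$.
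\end{itemize}
\end{lem}
\pf Let $M=\kappa^{-1}(b,b')$. The operator $\tf_i$ moves a unit of $M$ down and
$\te_i^\sharp$ moves a unit to the left. This proves (1).

Put $x=m_{ii}$ and $z=m_{i+1,i+1}$. Since $M$ is lower triangular, the
$i$-signatures have the form
\begin{equation}\label{eq:signature}
{\bf a}(M):\ \ \cdots\, +^x\,-^z,\qquad\qquad
{\bf a}(M^t):\ \ +^x\,-^z\,\cdots,
\end{equation}
where the displayed signs come from these two diagonal entries.

If $\te_iM\neq{\bf 0}$ is not lower triangular, then the unit has left the entry
$(i+1,i+1)$. So one of the displayed signs $-$ survives in ${\bf a}(M)$. Then no
$+$ survives there, that is, $\varphi_i(b)=0$. Also $z>x$, so that a $-$ survives in
${\bf a}(M^t)$, that is, $\varepsilon_i(b')>0$. This proves (2).

If $\tf_i^\sharp M\neq{\bf 0}$ is not lower triangular, then the unit has left the
entry $(i,i)$. So one of the displayed signs $+$ survives in ${\bf a}(M^t)$. Then
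$\varepsilon_i(b')=0$ and $x>z$, and the latter gives $\varphi_i(b)>0$. This proves
(3).
\qed

\begin{lem}\label{lem:recursion}
Let $b$ and $c$ lie in the same $i$-string, with $c$ weakly above $b$. Then
\begin{equation*}
D(b)=\begin{cases} D(c), & \text{if $\varphi_i(b)>0$},\\
F_iD(c), & \text{if $\varphi_i(b)=0$},\end{cases}
\qquad
U(c)=\begin{cases} U(b), & \text{if $\varepsilon_i(c)>0$},\\
E_iU(b), & \text{if $\varepsilon_i(c)=0$}.\end{cases}
\end{equation*}
\end{lem}
\pf The numbers (1)--(3) refer to Lemma \ref{lem:local}. We have $D(c)\subset D(b)$
by (1). If $\varphi_i(b)>0$, then (2) applies at every step from $b$ up to $c$, and
gives $D(b)\subset D(c)$.

Suppose that $\varphi_i(b)=0$. Then $F_iD(c)\subset F_iD(b)=D(b)$ by (3).
Conversely, let $b'\in D(b)$, and let $c'$ be the top of its $i$-string. Then
$b\rel c'$ by (1), and hence $c\rel c'$ by (2), because $\varepsilon_i(c')=0$. So
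$b'\in F_iD(c)$.

The statements (1)--(3) are unchanged if we exchange the two sides of $\rel$,
$\te_i$ with $\tf_i$, and $\varepsilon_i$ with $\varphi_i$. This exchange turns the
above argument into a proof of the formula for $U$.
\qed

\begin{prop}\label{prop:fibers}
For $u,w\in W$ and $b\in B(\la)$, we have the following:
\begin{itemize}
\item[(1)] $D(v_{w\la})=B_w(\la)$ and $U(v_{w\la})=B^w(\la)$,
\item[(2)] $D(b)$ is a Demazure crystal, and $U(b)$ is an opposite Demazure crystal,
\item[(3)] $v_{w\la}\rel v_{u\la}$ if and only if $w\la\geq u\la$.
\end{itemize}
\end{prop}
\pf (1) For a diagonal matrix, both signatures in \eqref{eq:signature} are just
$+^x-^z$. So ${\rm diag}(\la)$ is killed by all $\te_i$, $\te_i^\sharp$, and
${\rm diag}(w_0\la)$ by all $\tf_i$, $\tf_i^\sharp$. By (B1), this gives
$v_\la\rel v_\la$ and $v_{w_0\la}\rel v_{w_0\la}$. Moreover, if
$\kappa(M)=(c,c')$ with $M\in\M^{low}$, then
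$\wt(c')-\wt(c)=\sum_{i>j}m_{ij}(\epsilon_j-\epsilon_i)$ is a non-negative
combination of positive roots. Hence $D(v_\la)=\{v_\la\}$ and
$U(v_{w_0\la})=\{v_{w_0\la}\}$ by (B1). Now (B2) and Lemma \ref{lem:recursion} show
that the sets $D(v_{w\la})$ and $U(v_{w\la})$ satisfy the recursions
\eqref{eq:Demazure}.

(2) By (B1) and Lemma \ref{lem:recursion}, $D(b)$ is obtained from $\{v_\la\}$ by a
sequence of operators $F_i$, and $U(b)$ from $\{v_{w_0\la}\}$ by a sequence of
operators $E_i$.

(3) By (1), we have to show that $v_\mu\in B_w(\la)$ if and only if $\mu\leq w\la$.
This is clear for $w=e$. Let $s_iw>w$. By (1) and Lemma \ref{lem:local}(1),
$E_iB_w(\la)=B_w(\la)$. So $B_{s_iw}(\la)$ is the union of the $i$-strings which
meet $B_w(\la)$, and each of them has its top in $B_w(\la)$. By (B2), it follows that
$v_\mu\in B_{s_iw}(\la)$ if and only if $v_\mu$ or $v_{s_i\mu}$ lies in $B_w(\la)$.
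We conclude by \eqref{eq:subword} and induction on the length of $w$.
\qed

\subsection{Non-symmetric Cauchy identity}
We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 3.3]{CK}}]\label{thm:main}
The RSK correspondence restricts to a bijection
\begin{equation*}
\kappa : \M^{low}\longrightarrow
\bigsqcup_{\la\in\cP_n}\bigsqcup_{w\in W/W_\la}B^w(\la)\times\widehat{B}_w(\la).
\end{equation*}
\end{thm}
\pf Let $b'\in B(\la)$. By Proposition \ref{prop:fibers}(1) and (2), we have
$U(b')=B^u(\la)=U(v_{u\la})$ for some $u\in W$. By Proposition \ref{prop:fibers}(1)
and (3), we have for every $w\in W$
\begin{equation}\label{eq:chain}
b'\in B_w(\la)\ \Longleftrightarrow\ v_{w\la}\rel b'
\ \Longleftrightarrow\ v_{w\la}\rel v_{u\la}
\ \Longleftrightarrow\ w\la\geq u\la.
\end{equation}
Hence $b'\in\widehat{B}_w(\la)$ if and only if $w\la=u\la$. In other words, the
atoms $\widehat{B}_w(\la)$ for $w\in W/W_\la$ partition $B(\la)$, and
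$U(b')=B^w(\la)$ for all $b'\in\widehat{B}_w(\la)$. This is the assertion.
\qed

\begin{cor}\label{cor:dual}
Let $\M^{up}$ be the set of transposes of the matrices in $\M^{low}$. Then
\begin{equation*}
\kappa(\M^{low})=\bigsqcup_{\la,w}\widehat{B}^w(\la)\times B_w(\la),\qquad
\kappa(\M^{up})=\bigsqcup_{\la,w}\widehat{B}_w(\la)\times B^w(\la),
\end{equation*}
where $\la\in\cP_n$ and $w\in W/W_\la$.
\end{cor}
\pf If $D(b)=B_u(\la)=D(v_{u\la})$, then as in \eqref{eq:chain} the conditions
$b\in B^w(\la)$, $b\rel v_{w\la}$, $v_{u\la}\rel v_{w\la}$, and $u\la\geq w\la$ are
equivalent. This gives the first equality. The second follows from Theorem
\ref{thm:main}, since transposition exchanges the components of $\kappa$.
\qed\vskip 2mm

Let $K_{w\la}$, $K^{w\la}$, and $\widehat{K}_{w\la}$ be the characters of
$B_w(\la)$, $B^w(\la)$, and $\widehat{B}_w(\la)$.

\begin{cor}[\cite{La}]
We have
\begin{equation*}
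\frac{1}{\prod_{1\leq j\leq i\leq n}(1-x_iy_j)}
=\sum_{\mu\in\Z_+^n}K^{\mu}(x)\widehat{K}_{\mu}(y),
\end{equation*}
and the identity \eqref{eq:Lascoux} holds.
\end{cor}
\pf Summing $x^{\wt(M)}y^{\wt^\sharp(M)}$ over $M\in\M^{low}$ and using Theorem
\ref{thm:main} gives the first identity. The Sch\"utzenberger involution of $B(\la)$
reverses the weights and exchanges $\te_i$ with $\tf_{n-i}$, so by
\eqref{eq:Demazure} it maps $B^w(\la)$ onto $B_{w_0w}(\la)$. Hence
$K^\mu(x_n,\ldots,x_1)=K_{w_0\mu}(x)$, and reversing the variables $x_i$ gives
\eqref{eq:Lascoux}.
\qed

\begin{rem}\label{rem:string}{\rm
The proof recovers the basic theory of Demazure crystals in type $A$
\cite{Kas93,LS}. The equality $B_w(\la)=D(v_{w\la})$ shows that the result of the
recursion \eqref{eq:Demazure} depends only on $w\la$, whichever reduced expression
is used. Together with Lemma \ref{lem:local}(1) and (3), it shows that $B_w(\la)$
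meets an $i$-string in the empty set, the top, or the whole string. The
decomposition of $B(\la)$ into atoms was obtained from \eqref{eq:chain}.
}\end{rem}

\section{Continuous crystals and non-symmetric Cauchy kernel}
We now check that the same proof works for matrices with real entries. This section
is not needed for Theorem \ref{thm:main}.

\subsection{Continuous crystals}
We recall the setting from \cite{BBO} and \cite[Section 4]{CK}. Let
$\pi:[0,1]\to\R^n$ be a piecewise linear path starting at $0$. For $i\in I$, put
$h(t)=\pi_i(t)-\pi_{i+1}(t)$ and $m=\min h$. Then $\wt(\pi)=\pi(1)$,
$\varepsilon_i(\pi)=-m$, $\varphi_i(\pi)=h(1)-m$, and
\begin{equation*}
\begin{aligned}
(\te_i^r\pi)(t)&=\pi(t)+\max\Big\{0,\ r+m-\min_{s\leq t}h(s)\Big\}\alpha_i
&& (0\leq r\leq\varepsilon_i(\pi)),\\
(\tf_i^r\pi)(t)&=\pi(t)-\min\Big\{r,\ \min_{s\geq t}h(s)-m\Big\}\alpha_i
&& (0\leq r\leq\varphi_i(\pi)).
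\end{aligned}
\end{equation*}
For larger $r$ the result is ${\bf 0}$. Both operators apply $s_i$ to the velocity
of $\pi$ on finitely many open intervals. On these intervals, $h$ is smaller than
at all earlier times in the case of $\te_i^r$, and smaller than at all later times
in the case of $\tf_i^r$. We define $i$-strings, $E_i$, and $F_i$ as before, using
all real $r\geq0$.

Let $\cP_n^\R$ be the set of $\la\in\R^n$ with $\la_1\geq\cdots\geq\la_n\geq0$. For
such $\la$, let $\sB(\la)$ be the set of paths whose successive velocities form a
decreasing sequence in $W\la$. Write $\iota(\pi)$ and $\tau(\pi)$ for the first and
the last velocity, and $v_\mu$ for the straight path to $\mu\in W\la$. Put
\begin{gather*}
\sB_w(\la)=\{\,\pi\,|\,\iota(\pi)\leq w\la\,\},\qquad
\sB^w(\la)=\{\,\pi\,|\,\tau(\pi)\geq w\la\,\},\\
\widehat{\sB}_w(\la)=\{\,\pi\,|\,\iota(\pi)=w\la\,\}.
\end{gather*}

Let $\sM$ be the set of $n\times n$ matrices with non-negative real entries. For
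$M\in\sM$, let $\pi_M$ be the concatenation of the segments $m_{ij}\epsilon_i$, taken
in the order used for ${\bf a}(M)$. The paths $\pi_M$ and $\pi_{M^t}$ define two
continuous crystal structures on $\sM$. The statement of the continuous theorem
presupposes two facts, which we take as part of the setting
\cite[Propositions 4.2 and 4.5]{CK} (cf.\ \cite{BBO,DK}): the set
$\sB(\la)\cup\{{\bf 0}\}$ is stable under $\te_i^r$ and $\tf_i^r$, and there is an
isomorphism of continuous bicrystals
\begin{equation}\label{eq:cont RSK}
\kappa:\sM\longrightarrow\bigsqcup_{\la\in\cP_n^\R}\sB(\la)\times\sB(\la).
\end{equation}

\begin{lem}\label{lem:cont Demazure}
The sets $\sB_w(\la)$ and $\sB^w(\la)$ satisfy \eqref{eq:Demazure}, and $\sB(\la)$
satisfies {\rm (B1)} and {\rm (B2)}, with $\te_i^r$, $\tf_i^r$ in place of $\te_i$,
$\tf_i$.
\end{lem}
\pf Property (B2) and the initial values in \eqref{eq:Demazure} are clear. Let $\pi'$
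be the top of the $i$-string through $\pi\in\sB(\la)$. Then $\iota(\pi')$ is
$\iota(\pi)$ or $s_i\iota(\pi)$, and it is the smaller of the two because
$\varepsilon_i(\pi')=0$. Hence $\pi\in\sB_w(\la)$ implies $\pi'\in\sB_w(\la)$.
Moreover, for $s_iw>w$, \eqref{eq:subword} shows that $\pi\in\sB_{s_iw}(\la)$ if and
only if $\pi'\in\sB_w(\la)$. So $\sB_{s_iw}(\la)=F_i\sB_w(\la)$. In the same way, the
bottom of the string has as its last velocity the larger of $\tau(\pi)$ and
$s_i\tau(\pi)$, and the second line of \eqref{eq:subword} gives the recursion for
$\sB^w(\la)$. Finally, (B1) follows from $\sB(\la)=\sB_{w_0}(\la)=\sB^e(\la)$.
\qed

\subsection{Continuous non-symmetric Cauchy kernel}
Let $\sM^{low}$ be the set of lower triangular matrices in $\sM$, and define $\rel$,
$D$, and $U$ by means of \eqref{eq:cont RSK}.

\begin{lem}\label{lem:cont local}
Lemma \ref{lem:local} holds in $\sB(\la)$, with $\te_i^r$, $\tf_i^r$ in place of
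$\te_i$, $\tf_i$.
\end{lem}
\pf Part (1) holds as before. Let $M=\kappa^{-1}(b,b')$, $x=m_{ii}$, and
$z=m_{i+1,i+1}$, and let $h$ and $h^\sharp$ be the above functions for $\pi_M$ and
$\pi_{M^t}$. Apart from constant pieces, $h$ ends with a rise by $x$ followed by a
fall by $z$, and $h^\sharp$ begins with the same rise and fall. In particular,
$\varphi_i(b)\geq x-z$ and $\varepsilon_i(b')\geq z-x$.

If $\te_i^rM\neq{\bf 0}$ is not lower triangular, then during this fall $h$ goes below
all its earlier values. So $\varphi_i(b)=0$ and $z>x$, whence $\varepsilon_i(b')>0$.
If $(\tf_i^r)^\sharp M\neq{\bf 0}$ is not lower triangular, then at some time in this
rise $h^\sharp$ is below all its later values. So $\varepsilon_i(b')=0$ and $x>z$,
whence $\varphi_i(b)>0$.
\qed

\begin{thm}[{\cite[Theorem 4.6]{CK}}]\label{thm:main-2}
The map \eqref{eq:cont RSK} restricts to a bijection
\begin{equation*}
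\kappa : \sM^{low}\longrightarrow
\bigsqcup_{\la\in\cP_n^\R}\bigsqcup_{w\in W/W_\la}\sB^w(\la)\times\widehat{\sB}_w(\la).
\end{equation*}
\end{thm}
\pf The proofs of Lemma \ref{lem:recursion} and Proposition \ref{prop:fibers} used
only Proposition \ref{prop:RSK}, (B1), (B2), \eqref{eq:subword}, \eqref{eq:Demazure},
Lemma \ref{lem:local}, and the fact that ${\rm diag}(\la)$ and ${\rm diag}(w_0\la)$
are killed by the raising and the lowering operators, respectively. The last fact
holds because, for a diagonal matrix, $h$ and $h^\sharp$ consist of just one rise by
$x$ and one fall by $z$. The other ingredients are supplied by \eqref{eq:cont RSK}
and Lemmas \ref{lem:cont Demazure} and \ref{lem:cont local}. So both statements hold
in $\sB(\la)$. Given $\pi\in\sB(\la)$, we therefore have $U(\pi)=\sB^u(\la)$ for some
$u\in W$, and \eqref{eq:chain} says that $\iota(\pi)\leq w\la$ if and only if
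$u\la\leq w\la$. Hence $\iota(\pi)=u\la$, that is, $\pi\in\widehat{\sB}_u(\la)$.
\qed

\end{document}
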